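\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\M}{\mathcal M}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\Ho}{\mathcal H_0}
\newcommand{\Wth}{\mathcal W_3}
\newcommand{\Wtwo}{\mathcal W_{3,-2}}
\newcommand{\Wc}{\mathcal W_{1+\infty,c}}
\newcommand{\Wone}{\mathcal W_{1+\infty,-1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{$\mathcal W_{1+\infty}$ algebra, $\Wth$ algebra,\\
and the eigenvalues of $W_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
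We give a short proof of Wang's theorem that $\Wone$ is the tensor
product of the simple $\Wth$ algebra at $c=-2$ with a Heisenberg vertex
algebra, and that the charge sectors of the symplectic fermions are
irreducible $\Wth$-modules. The proof rests on one observation: the
fermion bilinears which make up a Virasoro operator $L_k$, $k\neq0$, have
pairwise distinct weights under the zero mode $W_0$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The vertex algebra $\Wc$ is the irreducible vacuum module over the
central extension $\hD$ of the Lie algebra of differential operators on
the circle \cite{KR1,FKRW}. It comes with one generating field $J^n(z)$
for every $n\geq0$, but for integral $c$ finitely many of them suffice.
The first negative case was settled by Wang \cite[Theorem 4.1]{W}. He
identified the simple quotient $\Wtwo$ of Zamolodchikov's $\Wth$ algebra
\cite{Z} at $c=-2$ with a subalgebra $\Fb^0$ of the $bc$ system, proved
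that certain $\Fb^0$-modules $\Fb^l$, $l\in\Z$, are irreducible, and
showed that $\Wone$ is the tensor product of $\Wtwo$ with a Heisenberg
vertex algebra $\Ho$. In this paper we give a new proof of all three
statements (Theorem \ref{thm}).

The difficulty is to show that two fields $T(z)$ and $W(z)$ generate
$\Fb^0$ and act irreducibly on every $\Fb^l$. The proof in \cite{W}
imports irreducibility from the $\beta\gamma$ system \cite{M,KR2}. It
needs the exact image of the Friedan-Martinec-Shenker bosonization
\cite{FMS,FF}, a formula for all the $J^n(z)$ in bosonized form, and an
induction which builds every bilinear field out of $T(z)$ and $W(z)$.
Other approaches have been developed since, in greater generality.
Adamovi\'c \cite{A} derives the generation of $\Fb^0$ from the structure
of Feigin-Fuchs modules. Following a suggestion of \cite{EFH}, Linshaw
\cite{L} and Creutzig and Linshaw \cite{CL} find generators of
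$\mathcal W_{1+\infty,-N}$ and of orbifolds of symplectic fermions by
invariant theory and decoupling relations. Irreducibility is then
supplied by general theorems on dual pairs \cite{KR2,DLM}. The shortest
route we know through this literature still has two separate parts: such
a theorem, and an induction which produces the infinitely many bilinear
fields.

Our argument never constructs those fields. The space
$\bigoplus_l\Fb^l$ is the Fock space of two families of fermionic
operators $\psi_m$ and $\chi_n$, and for $k\neq0$
\[
 L_k=\sum_{m+n=k}\psi_m\chi_n,\qquad
 [\sqrt6\,W_0,\psi_m\chi_n]=2k(m-n)\,\psi_m\chi_n .
\]
The weights $2k(m-n)$ of the summands are all different. Hence a subspace
stable under $W_0$ and $L_k$ is stable under each summand, and
irreducibility of $\Fb^l$ follows from that of the Fock space. Taking
$l=0$ gives generation and simplicity at the same time. The statement on
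$\Wone$ is then read off from three coefficients of one operator product.
The irreducibility of the $\beta\gamma$ charge sectors and the image of
the bosonization, which are inputs in \cite{W}, become consequences in
the vacuum sector (Remark \ref{rem}). Apart from the definitions of the
algebras, we use only basic facts on vertex algebras and lattice vertex
operators \cite{K}. In particular the $\Wth$ relations, whose
verification is omitted in \cite{W}, are checked here in full.

Several ingredients are borrowed. The free field realizations are those
of \cite{FMS,BCMN,M,KR2,W}. The weights of the fermions under $W_0$ are
computed in \cite[Corollary 5.1]{W}, where they serve to calculate
characters. The idea of recovering matrix units from differential
operators by interpolation goes back to Kac and Radul \cite{KR1}, who
have all of $\hD$ at their disposal. The projection to a fixed charge in
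Lemma \ref{lem_irr} is the elementary $U(1)$ case of the argument of
\cite[Section 1]{KR2}. What we have not found in the literature is the
use of $W_0$ to take $L_k$ apart, and the resulting proof.

The paper is arranged as follows. Section \ref{s1} recalls $\Wc$ and the
action of $\hD$ on the $\beta\gamma$ system. Section \ref{s2} sets up the
fermions and the bosonization, and Section \ref{s3} defines $\Wtwo$. The
theorem is stated and proved in Section \ref{s4}.

\section{Vertex algebra $\Wc$ and the $\beta\gamma$ fields}\label{s1}

We write $a(z)=Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ for the field of a vector
$a$, call the operators $a_{(n)}$ its modes, and denote the translation
operator by $\partial$. The operator product expansion (OPE) of
$a(z)b(w)$ is determined by the singular part of $Y(a,z)b$. We use two
standard consequences of the formula for $Y(a_{(n)}b,z)$, see \cite{K}.
\begin{itemize}
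\item[(V1)] The subalgebra generated by a set of fields is the span of
the products of their modes applied to $\vac$. A subspace of a module
which is stable under these modes is stable under the modes of the whole
subalgebra.
\item[(V2)] A linear bijection between vertex algebras which preserves
the vacuum and intertwines families of generating fields is an
isomorphism.
\end{itemize}

Let $\D$ be the Lie algebra of differential operators on $\C[t,t^{-1}]$,
and put $D=t\partial_t$. The central extension $\hD=\D\oplus\C C$ is
defined by the cocycle
\[
 \Psi\bigl(t^rf(D),t^sg(D)\bigr)
 =\delta_{r,-s}\sum_{-r\leq j\leq-1}f(j)g(j+r),\qquad r\geq0 .
\]
The operators
\[
 J^n_k=-t^{n+k}\partial_t^n=-t^kD(D-1)\cdots(D-n+1),
 \qquad n\geq0,\ k\in\Z,
\]
are a basis of $\D$. By definition $\Wc$ is the unique irreducible
$\hD$-module on which $C=c$ and which has a nonzero vector $\vac$ killed
by all $J^n_k$ with $n+k\geq0$. It is a vertex algebra generated by the
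fields $J^n(z)=\sum_kJ^n_kz^{-k-n-1}$ \cite{FKRW}.

The $\beta\gamma$ system $\M$ is the vertex algebra generated by even
fields $\beta(z)=\sum_n\beta(n)z^{-n}$ and
$\gamma(z)=\sum_n\gamma(n)z^{-n-1}$ with
\begin{equation}\label{bg}
 \beta(z)\gamma(w)\sim\frac{-1}{z-w},\qquad
 \beta(z)\beta(w)\sim0,\qquad \gamma(z)\gamma(w)\sim0 .
\end{equation}
Thus $[\gamma(m),\beta(n)]=\delta_{m,-n}$, and $\M$ is the irreducible
Fock space whose vacuum is killed by $\beta(n+1)$ and $\gamma(n)$ for
$n\geq0$. We include a check of the following well-known realization
\cite{M,KR2}.

\begin{lemma}\label{lem_real}
The fields $J^n(z)=\no{\gamma(z)\partial^n\beta(z)}$ make $\M$ a
$\hD$-module with $C=-1$.
\end{lemma}

\begin{proof}
In terms of modes, $x=t^rf(D)$ acts by
$\rho(x)=-\sum_pf(p)\,\no{\gamma(p+r)\beta(-p)}$, so
\[
 [\rho(x),\gamma(p)]=f(p)\gamma(p+r),\qquad
 [\rho(x),\beta(-p)]=-f(p-r)\beta(r-p).
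\]
These are the action of $\D$ on $\C[t,t^{-1}]$ and its dual. Therefore,
for $y=t^sg(D)$, the operator $[\rho(x),\rho(y)]-\rho([x,y]_{\D})$
commutes with all $\beta(n)$ and $\gamma(n)$, and is a scalar. For degree
reasons it vanishes unless $r+s=0$. If $r=-s\geq0$, then $\rho(x)$ and
$\rho([x,y]_{\D})$ kill $\vac$, while
\[
 \rho(x)\rho(y)\vac
 =-\sum_{0\leq p<r}g(p)\,\rho(x)\gamma(p-r)\beta(-p)\vac
 =-\sum_{0\leq p<r}f(p-r)g(p)\vac .
\]
So the scalar is $-\Psi(x,y)$.
\end{proof}

\section{Fermions and bosonization}\label{s2}

\subsection{The fermions}

Let $b(z)=\sum_nb(n)z^{-n}$ and $c(z)=\sum_nc(n)z^{-n-1}$ be odd fields
whose only nonzero anticommutators are $[b(m),c(n)]_+=\delta_{m,-n}$.
Their Fock space is the exterior algebra on $b(0)$ and the $b(-n)$,
$c(-n)$ with $n>0$. Let $\Fb$ be the kernel of
$c(0)=\partial/\partial b(0)$. It is the vertex superalgebra generated by
the symplectic fermions \cite{Ka}
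\[
 \psi(z)=\partial b(z)=\sum_n\psi_nz^{-n-1},\qquad
 \chi(z)=c(z)=\sum_n\chi_nz^{-n-1},
\]
whose only nonzero anticommutators are
\begin{equation}\label{car}
 [\psi_m,\chi_n]_+=n\,\delta_{m,-n}.
\end{equation}
As a vector space $\Fb$ is the exterior algebra on the $\psi_{-n}$ and
$\chi_{-n}$ with $n>0$. On it $\psi_0=\chi_0=0$, and for $n>0$ we have
$\chi_n=n\,\partial/\partial\psi_{-n}$ and
$\psi_n=-n\,\partial/\partial\chi_{-n}$. Hence $\Fb$ is irreducible under
the operators $\psi_m$, $\chi_n$.

Give $\chi_n$ charge $1$ and $\psi_m$ charge $-1$. The resulting grading
$\Fb=\bigoplus_{l\in\Z}\Fb^l$ defines the spaces $\Fb^l$ of \cite{W}. The
subspace $\Fb^0$ is a vertex algebra and each $\Fb^l$ is a module over it.

For $i,j\in\Z$ put $v_{i,j}=\psi_{-i}\chi_{-j}\vac$. By \eqref{car},
\begin{equation}\label{bdry}
 v_{-j,j}=-j\vac\ \text{ for }j>0,\qquad
 \text{all other }v_{i,j}\text{ with }\min(i,j)\leq0\text{ vanish}.
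\end{equation}

\subsection{Bosonization of the $\beta\gamma$ fields}

Let $\Ho=\C[h_{-1},h_{-2},\dots]$ be the Heisenberg vertex algebra
generated by $h(z)=\sum_nh_nz^{-n-1}$, where
$[h_m,h_n]=-m\delta_{m,-n}$. Let $V=\bigoplus_{p\in\Z}\Ho e^{ph}$ be the
vertex superalgebra of the lattice $\Z h$ with $(h,h)=-1$
\cite[Section 5.4]{K}. The vector $e^{ph}$ has the parity of $p$, and
\[
 Y(e^{ph},z)e^{qh}
 =z^{-pq}\exp\Bigl(p\sum_{n>0}\frac{h_{-n}}nz^n\Bigr)e^{(p+q)h}.
\]
Following \cite{FMS}, consider the even vectors
\[
 \beta=\psi\otimes e^{-h},\qquad \gamma=-\chi\otimes e^{h}
\]
in the tensor product of superalgebras $\Fb\otimes V$.

The series $Y(\psi,z)\psi$ is divisible by $z$ because $\psi_{-1}^2=0$,
and $Y(e^{-h},z)e^{-h}$ has a simple pole. So $Y(\beta,z)\beta$ is
regular, and likewise $Y(\gamma,z)\gamma$. Next,
$Y(\psi,z)\chi=\sum_iz^{i-1}v_{i,1}$, and the sign in $\gamma$ cancels
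the sign from moving $Y(e^{-h},z)$ past $\chi$. This gives
\begin{equation}\label{fms}
 Y(\beta,z)\gamma=
 \Bigl(-z^{-1}\vac+\sum_{i\geq1}z^iv_{i,1}\Bigr)\otimes
 \exp\Bigl(-\sum_{n>0}\frac{h_{-n}}nz^n\Bigr)\vac .
\end{equation}
The singular part is $-z^{-1}\vac$. Thus \eqref{bg} holds, and $\beta$,
$\gamma$ generate a copy of $\M$ in $\Fb\otimes V$.

The coefficient of $z^n$ in \eqref{fms}, for $n\geq0$, is
$\frac1{n!}\no{\partial^n\beta\,\gamma}=\frac1{n!}J^n$. Hence every $J^n$
lies in $\Fb^0\otimes\Ho$. Regarding $\Fb^0$ and $\Ho$ as subalgebras of
this tensor product, we obtain
\begin{equation}\label{low}
 J^0=h,\qquad J^1\in v_{1,1}+\Ho,\qquad
 \tfrac12J^2\in v_{2,1}-h_{-1}v_{1,1}+\Ho .
\end{equation}

\section{$\Wth$ algebra with central charge $-2$}\label{s3}

At $c=-2$ the defining relations of the $\Wth$ algebra \cite{Z} are the
following OPEs of $T(z)=\sum_kL_kz^{-k-2}$ and $W(z)=\sum_kW_kz^{-k-3}$,
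with the fields on the right evaluated at $w$:
\begin{equation}\label{w3}
\begin{aligned}
 T(z)T(w)&\sim\frac{-1}{(z-w)^4}+\frac{2T}{(z-w)^2}
   +\frac{\partial T}{z-w},\\
 T(z)W(w)&\sim\frac{3W}{(z-w)^2}+\frac{\partial W}{z-w},\\
 W(z)W(w)&\sim\frac{-2/3}{(z-w)^6}+\frac{2T}{(z-w)^4}
   +\frac{\partial T}{(z-w)^3}\\
 &\qquad+\frac{\frac83\no{TT}-\frac12\partial^2T}{(z-w)^2}
   +\frac{\frac43\partial\no{TT}-\frac13\partial^3T}{z-w}.
\end{aligned}
\end{equation}
They are equivalent to commutation relations for the $L_k$ and $W_k$.
These relations have a unique irreducible representation with a nonzero
vector killed by all $L_k$, $W_k$ with $k\geq0$, namely the irreducible
quotient of the Verma module of highest weight $(0,0)$. This
representation is a vertex algebra generated by $T(z)$ and $W(z)$, and it
is by definition the simple vertex algebra $\Wtwo$.

\section{The isomorphism between $\Wone$ and $\Wtwo\otimes\Ho$}\label{s4}

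As in \cite{W}, define vectors of $\Fb^0$ by
\[
 T=\no{\partial b\,c}=v_{1,1},\qquad
 U=\no{\partial^2b\,c}-\no{\partial b\,\partial c}=v_{2,1}-v_{1,2},\qquad
 W=U/\sqrt6 .
\]
The modes $L_k$ and $U_k=\sqrt6\,W_k$ are
\begin{equation}\label{modes}
 L_k=\sum_{m+n=k}\no{\psi_m\chi_n},\qquad
 U_k=\sum_{m+n=k}(n-m)\,\no{\psi_m\chi_n}.
\end{equation}
From \eqref{car} we get
\begin{equation}\label{comm}
\begin{aligned}
 {[L_k,\psi_p]}&=-p\,\psi_{p+k},&\qquad
 [U_k,\psi_p]&=p(2p+k)\,\psi_{p+k},\\
 [L_k,\chi_p]&=-p\,\chi_{p+k},&
 [U_k,\chi_p]&=-p(2p+k)\,\chi_{p+k}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop}
The fields $T(z)$ and $W(z)$ satisfy \eqref{w3}.
\end{proposition}

\begin{proof}
The vacuum is killed by $L_k$ for $k\geq-1$ and by $U_k$ for $k\geq-2$.
In these ranges \eqref{comm} gives
\[
 L_kv_{i,j}=i\,v_{i-k,j}+j\,v_{i,j-k},\qquad
 U_kv_{i,j}=i(2i-k)\,v_{i-k,j}-j(2j-k)\,v_{i,j-k}.
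\]
Also $L_{-1}=\partial$ by \eqref{comm}. Using \eqref{bdry} we find
$L_0T=2T$, $L_2T=-\vac$ and $L_0U=3U$, and all other $L_kT$ and $L_kU$
with $k>0$ vanish. This proves the first two OPEs.

Since $\psi_{-1}\chi_{-1}T=0$, we have
$\no{TT}=L_{-2}\psi_{-1}\chi_{-1}\vac=v_{3,1}+v_{1,3}$. Moreover
$\partial^nT=n!\sum v_{i,j}$, summed over $i,j\geq1$ with $i+j=n+2$. For
$k\geq-2$,
\[
 U_kU=2(4-k)(v_{2-k,1}+v_{1,2-k})-(2-k)(v_{2,1-k}+v_{1-k,2}).
\]
This vanishes for $k=2$ and $k>3$. The remaining values are
\begin{align*}
 U_3U&=-4\vac,\qquad U_1U=12\,T,\qquad U_0U=6\,\partial T,\\
 U_{-1}U&=10(v_{3,1}+v_{1,3})-6v_{2,2}=16\,\no{TT}-3\,\partial^2T,\\
 U_{-2}U&=12(v_{4,1}+v_{1,4})-4(v_{3,2}+v_{2,3})
   =8\,\partial\no{TT}-2\,\partial^3T .
\end{align*}
Division by $6$ gives the third OPE.
\end{proof}

We now state the theorem.

\begin{theorem}[Wang]\label{thm}
\leavevmode
\begin{enumerate}
\item[1)] The fields $T(z)$ and $W(z)$ generate $\Fb^0$, and
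$\Fb^0\cong\Wtwo$ as vertex algebras. For every $l\in\Z$, the space
$\Fb^l$ is an irreducible $\Wtwo$-module.
\item[2)] There is an isomorphism of vertex algebras
$\Wone\cong\Wtwo\otimes\Ho$ which takes $J^0(z)$ to the generating field
$h(z)$ of $\Ho$.
\end{enumerate}
\end{theorem}

The proof consists of three lemmas, of which the first is the main point.

\begin{lemma}\label{lem_key}
Let $N\subset\Fb$ be a subspace stable under $W_0$ and under all $L_k$
with $k\neq0$. Then $N$ is stable under $\psi_m\chi_n$ for all
$m,n\in\Z$.
\end{lemma}

\begin{proof}
We have $U_0\vac=0$, $[U_0,\psi_m]=2m^2\psi_m$ and
$[U_0,\chi_n]=-2n^2\chi_n$. So $U_0$ is diagonal in the basis of
monomials, and $N$ contains the $U_0$-eigencomponents of each of its
vectors.

Let $v\in N$ be an eigenvector with eigenvalue $\lambda$, and let
$k\neq0$. By \eqref{car} the normal ordering in $L_k$ can be dropped, so
$N$ contains the finite sum
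\[
 L_kv=\sum_m\psi_m\chi_{k-m}v .
\]
The $m$-th term lies in the eigenspace of $U_0$ with eigenvalue
\[
 \lambda+2m^2-2(k-m)^2=\lambda+2k(2m-k).
\]
These numbers are distinct for distinct $m$, so each term lies in $N$.
As $N$ is spanned by eigenvectors, this proves the lemma for $m+n\neq0$.

If $m+n=0$ and $v\in N$, take $r>|m|$ so large that $\chi_r\chi_nv=0$.
Then by \eqref{car} and the case just proved,
\[
 r\,\psi_m\chi_nv=(\psi_m\chi_r)(\psi_{-r}\chi_n)v\in N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_irr}
Each $\Fb^l$ is irreducible under $W_0$ and the $L_k$ with $k\neq0$.
\end{lemma}

\begin{proof}
Let $N\subset\Fb^l$ be a stable subspace and $0\neq v\in N$. The Fock
space $\Fb$ is spanned by the words in the $\psi_m$, $\chi_n$ applied to
$v$. Comparing charges, $\Fb^l$ is spanned by those coming from balanced
words, that is, words with equally many $\psi$'s and $\chi$'s. By
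\eqref{car} a balanced word equals, up to sign and shorter balanced
words, a product of operators $\psi_m\chi_n$. So balanced words preserve
$N$ by Lemma \ref{lem_key}, and $N=\Fb^l$.
\end{proof}

\begin{lemma}\label{lem_gen}
The vectors $T$ and $W$ generate $\Fb^0$. The vectors $J^0$, $J^1$ and
$J^2$ generate $\Fb^0\otimes\Ho$.
\end{lemma}

\begin{proof}
The subalgebra generated by $T$ and $W$ is a nonzero subspace of $\Fb^0$
stable under all $L_k$ and $W_k$. By Lemma \ref{lem_irr} it is $\Fb^0$.

Let $A$ be the subalgebra generated by $J^0$, $J^1$, $J^2$. The three
formulas \eqref{low} show in turn that $A$ contains $\Ho$, $v_{1,1}=T$
and $v_{2,1}$. Then it contains $U=2v_{2,1}-\partial T$, hence $\Fb^0$,
and hence $\Fb^0\otimes\Ho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
1) By Proposition \ref{prop} and Lemma \ref{lem_irr}, $\Fb^0$ is an
irreducible representation of the relations \eqref{w3}, and its vacuum is
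killed by the $L_k$, $W_k$ with $k\geq0$. So there is a linear bijection
$\Wtwo\to\Fb^0$ which preserves the vacuum and intertwines $T(z)$ and
$W(z)$. By Lemma \ref{lem_gen} and (V2) it is an isomorphism of vertex
algebras. Each $\Fb^l$ is a module over $\Fb^0$, hence over $\Wtwo$, and
is irreducible by Lemma \ref{lem_irr}.

2) Put $A=\Fb^0\otimes\Ho$. It contains all the $J^n$ and is generated by
them. So $A\subset\M$, and by Lemma \ref{lem_real} it is a $\hD$-module
with $C=-1$. Since $J^n(z)\vac$ is regular at $z=0$, the vacuum is killed
by all $J^n_k$ with $n+k\geq0$.

Let $N\subset A$ be a nonzero $\hD$-submodule. By (V1) it is stable under
the modes of every vector of $A$, in particular under all $h_k$, $L_k$
and $W_k$. Applying the operators $h_k=-k\,\partial/\partial h_{-k}$,
$k>0$, to a nonzero vector of $N$, we reach a nonzero vector in
$N\cap\Fb^0$. By Lemma \ref{lem_irr}, $N$ contains $\Fb^0$, and applying
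the $h_{-k}$ gives $N=A$.

Thus $A$ is irreducible, so $A\cong\Wone$ as $\hD$-modules with vacuum
vectors, and by (V2) as vertex algebras. Finally $J^0=h$ by \eqref{low},
and $A\cong\Wtwo\otimes\Ho$ by 1).
\end{proof}

\begin{remark}\label{rem}
Let $\M^l$ be the eigenspace of $-J^0_0$ in $\M$ with eigenvalue $l$. It
is a nonzero $A$-submodule of $\Fb^l\otimes\Ho e^{lh}$. The latter is
irreducible over $A$, by the argument used in 2). Therefore
\[
 \M^l=\Fb^l\otimes\Ho e^{lh},
\]
and $\M^l$ is an irreducible $\Wone$-module. For the vacuum Fock space of
the $\beta\gamma$ fields, this recovers the description of the
bosonization in \cite{FF} and the irreducibility theorem of \cite{M,KR2}.
\end{remark}

\begin{thebibliography}{BCMN}

\bibitem[A]{A} D. Adamovi\'c, \emph{Classification of irreducible modules
of certain subalgebras of free boson vertex algebra}, J. Algebra
\textbf{270} (2003), 115--132; math/0207155.

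\bibitem[BCMN]{BCMN} P. Bouwknegt, A. Ceresole, J. McCarthy and P. van
Nieuwenhuizen, \emph{Extended Sugawara construction for the superalgebras
$SU(M+1|N+1)$. II. The third-order Casimir algebra}, Phys. Rev. D
\textbf{40} (1989), 415--421.

\bibitem[CL]{CL} T. Creutzig and A. Linshaw, \emph{Orbifolds of
symplectic fermion algebras}, Trans. Amer. Math. Soc. \textbf{369}
(2017), 467--494; arXiv:1404.2686.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, \emph{Compact
automorphism groups of vertex operator algebras}, Internat. Math. Res.
Notices (1996), 913--921.

\bibitem[EFH]{EFH} W. Eholzer, L. Feh\'er and A. Honecker, \emph{Ghost
systems: a vertex algebra point of view}, Nucl. Phys. B \textbf{518}
(1998), 669--688; hep-th/9708160.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Semi-infinite Weil
complex and the Virasoro algebra}, Commun. Math. Phys. \textbf{137}
(1991), 617--639.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang,
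\emph{$\mathcal W_{1+\infty}$ and $\mathcal W(gl_N)$ with central charge
$N$}, Commun. Math. Phys. \textbf{170} (1995), 337--357.

\bibitem[FMS]{FMS} D. Friedan, E. Martinec and S. Shenker,
\emph{Conformal invariance, supersymmetry and string theory}, Nucl. Phys.
B \textbf{271} (1986), 93--165.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
Univ. Lecture Series \textbf{10}, Amer. Math. Soc., 1998.

\bibitem[KR1]{KR1} V. Kac and A. Radul, \emph{Quasifinite highest weight
modules over the Lie algebra of differential operators on the circle},
Commun. Math. Phys. \textbf{157} (1993), 429--457.

\bibitem[KR2]{KR2} V. Kac and A. Radul, \emph{Representation theory of
the vertex algebra $W_{1+\infty}$}, Transform. Groups \textbf{1} (1996),
41--70; hep-th/9512150.

\bibitem[Ka]{Ka} H. Kausch, \emph{Symplectic fermions}, Nucl. Phys. B
\textbf{583} (2000), 513--541; hep-th/0003029.

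\bibitem[L]{L} A. Linshaw, \emph{Invariant theory and the
$\mathcal W_{1+\infty}$ algebra with negative integral central charge},
J. Eur. Math. Soc. \textbf{13} (2011), 1737--1768; arXiv:0811.4067.

\bibitem[M]{M} Y. Matsuo, \emph{Free fields and quasi-finite
representation of $W_{1+\infty}$ algebra}, Phys. Lett. B \textbf{326}
(1994), 95--100.

\bibitem[W]{W} W. Wang, \emph{$\mathcal W_{1+\infty}$ algebra, $\Wth$
algebra, and Friedan-Martinec-Shenker bosonization}, Commun. Math. Phys.
\textbf{195} (1998), 95--111; q-alg/9708008.

\bibitem[Z]{Z} A. B. Zamolodchikov, \emph{Infinite additional symmetries
in two-dimensional conformal quantum field theory}, Theor. Math. Phys.
\textbf{65} (1985), 1205--1213.

\end{thebibliography}

\end{document}
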